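\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\rank}{rank}

\title[One-bipolar topologically slice knots]{A Short Proof that Topologically Slice Knots can be 1-Bipolar but not 2-Bipolar}
\author{Claude}
\date{Autonomous unpublished manuscript}

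\begin{document}

\begin{abstract}
Let $\{\T_n\}$ be the bipolar filtration of the smooth concordance group of topologically slice knots. We give a short proof of the theorem of Cochran, Harvey and Horn that $\T_1/\T_2$ has positive rank. The only branched cover used is the double cover, and the only Floer-theoretic fact needed about a particular knot is that the Whitehead double of the trefoil has $\tau=1$. One further paragraph recovers the theorem of Kim, Kim and Kim that the rank is infinite.
\end{abstract}

\maketitle

\section{Introduction}

By the work of Freedman and Donaldson, a knot in $S^3$ may bound a locally flat disk in $B^4$ and yet bound no smooth one. This difference between the categories is recorded by the group $\T$ of smooth concordance classes of \textbf{topologically slice} knots. Cochran, Harvey and Horn \cite{CHH} organized $\T$ by the \textbf{bipolar filtration}
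$$
\dots\subset\T_2\subset\T_1\subset\T_0\subset\T,
$$
which is defined using slice disks in definite $4$-manifolds and the derived series of the groups of their exteriors. They showed that the $\tau$, $s$ and $\epsilon$-invariants, and the slicing obstructions from $d$-invariants of branched covers, all vanish on $\T_1$. Their main result \cite[Theorem 8.1]{CHH} is that the filtration does not stop there.

\begin{mainthm}
The group $\T_1/\T_2$ has positive rank.
\end{mainthm}

Our purpose is to give a simpler proof. We keep the plan of \cite{CHH}. The example is a genus one knot $R(J,T)$, with a knot $J$ tied in one band and a topologically slice knot $T$ tied in the other. A branched cover has two metabolizers. One is excluded by a $d$-invariant that detects $T$, and the other by an invariant that detects $J$.

The difficulty is that $J$ also affects the $d$-invariants, and the earlier proofs choose $J$ so that it can be erased. In \cite{CHH} it is $0$-bipolar. Its signatures then vanish, so it has to be detected by Casson--Gordon discriminants and a norm calculation in $\Q(\zeta_7)$. The $d$-invariant is estimated on the $3$-fold cover, by two explicit cobordisms and a splitting of the knot Floer complex of $T$. Kim, Kim and Kim \cite{KKK}, who proved that the rank is infinite, show that $J$ can be erased when it is $\nu^+$-equivalent to the unknot. They then adapt arguments of Cha and Kim \cite{CK} and Cha \cite{Cha}, which combine $L^2$-signatures with $d$-invariants of infinitely many branched covers.

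We keep $J$, and instead make $T$ large compared with it. Two $2$-handles turn the double branched cover into a negative surgery on $C\#T\#T^r$, where the knot $C$ does not depend on $T$ (Proposition~\ref{prop:handles}). We never have to identify $C$: if $T$ is a sum of enough Whitehead doubles, the relevant $d$-invariant is that of a lens space. This works for every $J$. So $J$ can be a trefoil, and a Casson--Gordon signature disposes of the other metabolizer. We do not determine how many Whitehead doubles are enough.

Proposition~\ref{prop:handles} and this way of using it are the new ingredients. Sections~\ref{sec:examples} and~\ref{sec:obstructions} give direct proofs of the special cases of results of \cite{CHH} that we need, and the passage from non-triviality to infinite order is also theirs. Knots $J$ that are $0$-negative with non-zero signature were used in \cite{CK}, and large sums of Whitehead doubles in \cite{HLR}. Lemma~\ref{lem:large} follows from theorems of Sato \cite{Sato}, but we prove it directly. The separation of primes in Corollary~\ref{cor:infinite} follows Cochran and Horn \cite{CH}.

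\section{Definitions of the Filtrations}

Manifolds are compact, oriented and smooth unless we say otherwise. We write $K^r$ for the reverse of $K$, $-K$ for its reversed mirror image, $U$ for the unknot, and $G^{(n)}$ for the $n^{th}$ derived subgroup of a group $G$.

\begin{defn}[\cite{CHH}]
An \textbf{$n$-negaton} for a knot $K$ is a simply-connected $4$-manifold $V$ with $\partial V=S^3$, together with a disk $\Delta\subset V$ bounded by $K$, such that $H_2(V)$ has a basis of disjoint closed connected surfaces $S_1,\dots,S_b$ in the exterior $W$ of $\Delta$ satisfying
\begin{itemize}
\item[1.] $S_i\cdot S_i=-1$;
\item[2.] the image of $\pi_1(S_i)$ lies in $\pi_1(W)^{(n)}$.
\end{itemize}
An \textbf{$n$-positon} is defined in the same way with $S_i\cdot S_i=+1$. The sets of concordance classes admitting these are $\cN_n$ and $\cP_n$, and $\T_n=\T\cap\cP_n\cap\cN_n$.
\end{defn}

Boundary connected sum shows that $\cP_n$ and $\cN_n$ are closed under addition, and orientation reversal shows that $\cN_n=-\cP_n$. Since $\Delta$ misses a basis of $H_2(V)$, it is zero in $H_2(V,\partial V)$. Hence $H_1(W)\cong\Z$ is generated by a meridian, $H_2(W)\cong H_2(V)\cong\Z^b$, and $\partial W$ is the zero-framed surgery $M_K$.

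\section{Examples of Knots in $\T_1$}\label{sec:examples}

\begin{lem}\label{lem:band}
Suppose $K$ bounds a Seifert surface consisting of a disk and two bands, and that the core $\alpha$ of the first band, closed up in the disk, has self-linking zero. If $\alpha$ is topologically slice then so is $K$. If $\alpha\in\cP_n$ then $K\in\cP_{n+1}$, and likewise for $\cN_n$.
\end{lem}

\begin{proof}
Cutting the second band is a saddle move, performed in a collar, from $K$ to two oppositely oriented zero-framed parallels of $\alpha$. Let $\alpha$ bound a disk $\delta$ in $V$, where $V$ is $B^4$, an $n$-positon or an $n$-negaton. Two parallel copies of $\delta$ complete the saddle to a disk $\Delta$ for $K$. This proves the first claim.

The exterior $E$ of $\delta$ lies in the exterior $W$ of $\Delta$. The group $H_1(E)$ is generated by a meridian of $\delta$, which links $\Delta$ algebraically zero times. So $\pi_1(E)$ maps into $\pi_1(W)^{(1)}$, and $\pi_1(E)^{(n)}$ maps into $\pi_1(W)^{(n+1)}$.
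\end{proof}

The right-handed trefoil is unknotted by changing a positive crossing, so it is $0$-positive \cite[Lemma 3.4]{CL}. The left-handed trefoil is therefore $0$-negative. Let $D$ be the untwisted positive Whitehead double of the right-handed trefoil. It has genus one, and $D\in\cP_1$ by Lemma~\ref{lem:band}. It is topologically slice since its Alexander polynomial is one \cite{FQ}, and $\tau(D)=1$ \cite{Hed}.

\begin{ex}\label{ex:R}
Fix an odd prime $p$; for Theorem~\ref{thm:main} one may take $p=3$. The standard Seifert surface of the pretzel knot $P(p,-p,p)$ is a disk with two bands whose cores are unknots of self-linking zero. Its symmetrized Seifert matrix is
$$
Q=\begin{pmatrix}0&p\\p&0\end{pmatrix}.
$$
Let $R(J,T)$ be the result of tying a knot $J$ into the first band and a knot $T$ into the second, without twisting. If $J$ is the left-handed trefoil and $T=kD$ with $k\geq1$, then Lemma~\ref{lem:band}, applied to each band, gives
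\begin{equation}\label{eq:member}
R(J,kD)\in\T\cap\cP_2\cap\cN_1\subset\T_1 .
\end{equation}
\end{ex}

\section{Obstructions to Membership in $\cN_1$ and $\cN_2$}\label{sec:obstructions}

Call a $4$-manifold $Z$ \textbf{standard} if $\partial Z$ is a rational homology sphere and the intersection form on $H_2(Z)/\text{torsion}$ is $\oplus\langle-1\rangle$. If $H_1(Y)$ has odd order, let $d(Y)$ be the correction term of the $3$-manifold $Y$ in its unique spin$^c$ structure with $c_1=0$. It is additive under connected sum, and $d(-Y)=-d(Y)$. If $Z$ is negative definite with $\partial Z$ a rational homology sphere, then every spin$^c$ structure $\ft$ on $Z$ satisfies \cite[Theorem 9.6]{OS1}
\begin{equation}\label{eq:OS}
c_1(\ft)^2+\beta_2(Z)\leq 4\,d(\partial Z,\ft|_{\partial Z}).
\end{equation}

\begin{lem}\label{lem:standard}
Let $Z$ be standard.
\begin{itemize}
\item[1.] Let $\gamma\subset\partial Z$ be a framed knot that is null-homologous in $Z$. Then its self-linking number $\ell\in\Q$ in $\partial Z$ is an integer. If $\ell=-1$, attaching a $2$-handle along $\gamma$ gives a standard manifold.
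\item[2.] If $H_1(\partial Z)$ has odd order then $d(\partial Z)\geq0$.
\end{itemize}
\end{lem}

\begin{proof}
1. The handle adds a summand $\Z$ to $H_2(Z)$. Modulo torsion the old form is unimodular, so it splits off, and its orthogonal complement is generated by a class $e$ running algebraically once over the handle. The core of the handle, capped with a rational Seifert surface in $\partial Z$, also runs once over the handle and is orthogonal to $H_2(Z)$. So it equals $e$ rationally, and $e\cdot e=\ell$.

2. Let $c\in H^2(Z)$ be dual to the sum of a diagonal basis. Then $c|_{\partial Z}=0$, $c^2=-\beta_2(Z)$, and $c$ is characteristic. Hence some $\ft$ has $c_1(\ft)=c+\theta$ with $\theta$ torsion. Put $m=|H_1(\partial Z)|$. The structure $\ft+\frac{m-1}{2}\theta$ has first Chern class $c+m\theta$, which vanishes on $\partial Z$. Apply \eqref{eq:OS} to it.
\end{proof}

Next we recall Casson--Gordon signatures \cite{CG}. Let $\Sigma(K)$ be the double branched cover of $K$, and let $\chi:H_1(\Sigma(K))\to S^1$ be a character of prime-power order. The double cover $\wt M_K$ of $M_K$ has $H_1(\wt M_K)=H_1(\Sigma(K))\oplus\Z$. Let $\phi$ be the projection to $\Z$, which is half the linking number with $K$. Fix a transcendental $u\in S^1$ and put $\rho=u^\phi\chi$. If $\wt M_K$ bounds a $4$-manifold $Z$ over which $\rho$ extends, the Casson--Gordon signature is the difference of the twisted and ordinary signatures,
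$$
\sigma(K,\chi)=\sign(Z;\rho)-\sign(Z).
$$
(In general one uses a multiple of $\wt M_K$.) It is independent of $Z$, and is the signature at $t=u$ of the Witt class defined in \cite{CG}.

We use Litherland's satellite formula \cite[Corollary 2]{Lith}. Let $K$ be obtained from $K_0$ by tying $J$ into the strands passing through an unknot $\eta$ that links $K_0$ zero times, and let $\eta',\eta''$ be the lifts of $\eta$. Then $H_1(\Sigma(K))$ and $H_1(\Sigma(K_0))$ are canonically identified, and
\begin{equation}\label{eq:Lith}
\sigma(K,\chi)=\sigma(K_0,\chi)+\sigma_J(\chi(\eta'))+\sigma_J(\chi(\eta'')),
\end{equation}
where $\sigma_J$ is the Levine--Tristram signature function.

\begin{prop}\label{prop:cover}
Let $(V,\Delta)$ be a $1$-negaton for $K$, and let $X$ be the double cover of $V$ branched over $\Delta$.
\begin{itemize}
\item[1.] $X$ is standard.
\item[2.] If $(V,\Delta)$ is a $2$-negaton, and $\chi$ has order a power of a prime $p$ and is trivial on the kernel of $H_1(\Sigma(K))\to H_1(X)$, then $\sigma(K,\chi)=0$.
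\end{itemize}
\end{prop}

\begin{proof}
As in \cite{CG}, we bound Betti numbers by reduction modulo a prime. Let $C_*$ be a finite free chain complex over a domain $\Lambda$, and let $\Lambda\to\F$ be a ring map to a field. The ranks of the boundary matrices cannot increase under this map, so
\begin{equation}\label{eq:rank}
\rank_\Lambda H_2(C_*)\leq\dim_\F H_2(C_*\otimes_\Lambda\F).
\end{equation}
Note that $\dim H_2(W;\F)=b$ for every field $\F$. Let $\wt W$ be the double cover of $W$.

1. We have $H_2(\wt W;\Q)=H_2(W;\Q)\oplus H_2(W;\Q^-)$, where $\Q^-$ is the sign representation. By \eqref{eq:rank} for $\Z\to\F_2$, the second summand has dimension at most $b$. So $\beta_2(\wt W)\leq2b$. The $S_i$ lift to $2b$ disjoint surfaces of square $-1$, which must therefore be a basis modulo torsion. Finally, $X$ is obtained from $\wt W$ by adding a $2$-handle along a curve of infinite order in homology, so $H_2(X)=H_2(\wt W)$.

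2. The group of $p$-power roots of unity is divisible, so $\chi$ extends to $H_1(X)$, with image generated by a $p$-power root of unity $\zeta$. Thus $\rho=u^\phi\chi$ extends over $\wt W$ and takes values in the Laurent polynomial ring $\Lambda=\Z[\zeta][u^{\pm1}]$.

Apply \eqref{eq:rank} to the map $\Lambda\to\F_p(t)$ with $\zeta\mapsto1$ and $u\mapsto t$. It shows that $\dim H_2(\wt W;\rho)$ is at most the rank of $H_2(W_\infty;\F_p)$ over $\F_p[t^{\pm1}]$. Here $W_\infty$ is the infinite cyclic cover of $W$, and $t=s^2$ for a generator $s$ of its deck group. This rank is twice the rank over $\F_p[s^{\pm1}]$, which is at most $b$ by \eqref{eq:rank} for $s\mapsto1$. So $\dim H_2(\wt W;\rho)\leq2b$.

Since $\pi_1(W)^{(2)}\subset\pi_1(\wt W)^{(1)}$, the character $\rho$ is trivial on each of the $2b$ lifted surfaces. They therefore define twisted classes with intersection matrix $-I$, and these form a basis. Hence the twisted and ordinary signatures of $\wt W$ both equal $-2b$.
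\end{proof}

\section{Topologically Slice Knots}

Let $\Sigma=\Sigma(R(J,T))$. The construction of Akbulut and Kirby \cite{AK} presents $\Sigma$ as surgery on a link $L_1\cup L_2$ with linking matrix $Q$, where $L_i$ is the union of the two lifts of the core arc of the $i^{th}$ band. We need two features of this description. First, a circle $\eta_i$ around the $i^{th}$ band lifts to two meridians of $L_i$. Second, the link for $R(J,T)$ is obtained from the link for $R(J,U)$ by tying the local knot $T\#T^r$ into $L_2$. Writing $\mu_i$ for the meridian of $L_i$, we have
$$
H_1(\Sigma)=\Z_p\langle\mu_1\rangle\oplus\Z_p\langle\mu_2\rangle .
$$

Consider surgery on any link with non-singular linking matrix $P$. A knot in the link complement with framing $f$ and vector of linking numbers $v$ has self-linking number
\begin{equation}\label{eq:lk}
f-v^{\top}P^{-1}v
\end{equation}
in the surgered manifold \cite[Lemma 1.1]{Hoste}.

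\begin{prop}\label{prop:handles}
Given $p$ and $J$, there is a knot $C$ with the following property for every $T$. If $\Sigma$ bounds a standard manifold in which $\mu_1$ is null-homologous, then $S^3_{-p^2}(C\#T\#T^r)$ bounds a standard manifold.
\end{prop}

\begin{proof}
We attach two $2$-handles. Both curves are chosen once and for all in the diagram for $T=U$, away from the small ball in which $T\#T^r$ is tied.

Attach the first along $\mu_1$ with framing $-1$. By \eqref{eq:lk} its self-linking number is $-1$, so the result is standard by Lemma~\ref{lem:standard}. Blowing down $\mu_1$ shows that the new boundary is surgery on the same link $L_1\cup L_2$ with linking matrix
$$
Q'=\begin{pmatrix}1&p\\p&0\end{pmatrix}.
$$

Now take a meridian of $L_1$ and isotope it in $S^3-L_1$, passing through $L_2$, to a curve $\gamma$ that links $L_2$ exactly $p$ times. Attach the second handle along $\gamma$ with framing $0$. The linking vector $(1,p)^\top$ of $\gamma$ is the first column of $Q'$. So $\gamma$ is null-homologous in the boundary, and by \eqref{eq:lk} its self-linking number is $-Q'_{11}=-1$. The result is again standard.

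If we ignore $L_2$, then $\gamma$ is a zero-framed meridian of $L_1$, so surgery on $L_1\cup\gamma$ gives $S^3$. In this $S^3$ the curve $L_2$ becomes a knot $C\#T\#T^r$, where $C$ is the knot obtained when $T=U$. By \eqref{eq:lk} its framing is
\[
0-\begin{pmatrix}p&p\end{pmatrix}\begin{pmatrix}1&1\\1&0\end{pmatrix}^{-1}\begin{pmatrix}p\\p\end{pmatrix}=-p^2 .\qedhere
\]
\end{proof}

\begin{thm}\label{thm:main}
The group $\T_1/\T_2$ has positive rank.
\end{thm}

\begin{proof}
Let $J$ be the left-handed trefoil, and let $C$ be given by Proposition~\ref{prop:handles}. By Lemma~\ref{lem:large} of the appendix we can choose $k\geq1$ so that, with $T=kD$,
\begin{equation}\label{eq:negative}
d\big(S^3_{-p^2}(C\#T\#T^r)\big)=-\frac{p^2-1}{4}<0 .
\end{equation}
Let $K=K_p=R(J,T)$. By \eqref{eq:member}, $K\in\T_1$ and $-K\in\cN_2$. If $mK\in\T_2$ for some $m>0$, then $K=mK+(m-1)(-K)\in\cN_2$. So it suffices to prove that $K\notin\cN_2$.

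Suppose $K$ has a $2$-negaton. Its double branched cover $X$ is standard by Proposition~\ref{prop:cover}. Let $G$ be the kernel of $H_1(\Sigma)\to H_1(X)$. By \eqref{eq:lk}, a curve in the class $a_1\mu_1+a_2\mu_2$ has self-linking number $-2a_1a_2/p$ modulo $\Z$. If this class lies in $G$, then $p$ divides $a_1a_2$ by Lemma~\ref{lem:standard}. Hence $G=\langle\mu_1\rangle$ or $G\subset\langle\mu_2\rangle$.

\smallskip
\textbf{Case I}: $G=\langle\mu_1\rangle$.

By Proposition~\ref{prop:handles} and Lemma~\ref{lem:standard}, $d\big(S^3_{-p^2}(C\#T\#T^r)\big)\geq0$. This contradicts \eqref{eq:negative}.

\smallskip
\textbf{Case II}: $G\subset\langle\mu_2\rangle$.

Put $\omega=e^{\pi i(p-1)/p}$, a $p^{th}$ root of unity, and define $\chi(\mu_1)=\omega$ and $\chi(\mu_2)=1$. Proposition~\ref{prop:cover} gives $\sigma(K,\chi)=0$.

The knot $K_0=R(U,T)$ bounds the disk in $B^4$ obtained by cutting the second band, as in Lemma~\ref{lem:band}. This is a $2$-negaton with $b=0$. Once the band is cut, $\eta_2$ bounds a disk in the exterior. So the kernel for this negaton contains $\mu_2$, and by the dichotomy above it equals $\langle\mu_2\rangle$. Thus $\sigma(K_0,\chi)=0$ as well.

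Now \eqref{eq:Lith}, applied to $\eta_1$, gives $2\sigma_J(\omega)=0$. But $\sigma_J(e^{i\theta})=2$ for $\pi/3<\theta\leq\pi$, and $\omega$ lies in this range. This contradiction completes the proof.
\end{proof}

Letting $p$ vary gives another proof of the infinite rank theorem of \cite{KKK}.

\begin{cor}\label{cor:infinite}
The knots $K_p$, for $p$ an odd prime, are linearly independent in $\T_1/\T_2$.
\end{cor}

\begin{proof}
Suppose a non-trivial combination lies in $\T_2$. After changing its sign, we may assume that some $K_p$ has a positive coefficient. Adding copies of the knots $-K_q\in\cN_2$ gives $K_p\#K'\in\cN_2$, where $K'$ is a possibly empty sum of knots $-K_q$ with $q\neq p$. Then $K'\in\cN_2$ and $-K'\in\cN_1$, and $Y=\Sigma(K')$ has first homology of order prime to $p$. So the kernel associated to any $2$-negaton for $K_p\#K'$ is the sum of a subgroup $G$ of $H_1(\Sigma)$ and a subgroup of $H_1(Y)$, and $G$ satisfies the same dichotomy as before.

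In Case I the two handles give a standard manifold with boundary $S^3_{-p^2}(C\#T\#T^r)\#Y$. Since $-K'\in\cN_1$, the manifold $-Y$ bounds a standard manifold too, so $d(Y)\leq0$. Lemma~\ref{lem:standard} again contradicts \eqref{eq:negative}. In Case II, extend $\chi$ trivially over $H_1(Y)$, so that $\sigma(K_p\#K',\chi)=0$. The sum of the slice disk for $K_0$ and a $2$-negaton for $K'$ shows in the same way that $\sigma(K_0\#K',\chi)=0$. This again contradicts \eqref{eq:Lith}.
\end{proof}

\section{Appendix: The $d$-invariant for Many Whitehead Doubles}

We use the following standard properties of the knot Floer complex $CFK^\infty(A)$ of a knot $A$, with $\F_2$ coefficients \cite{OS2,OS3}. It has a basis whose elements carry filtration levels $(i,j)$, and those with $i\leq r$ and $j\leq s$ span a subcomplex $\cF_{r,s}$. The basis can be chosen so that $|i-j|$ is at most the genus of $A$. Connected sum corresponds to tensor product, under which the levels add. The homology in degree zero is $\F_2$, and we call a cycle representing its non-zero class a \textbf{generator}.

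There is a generator supported in $\{i\leq0\}$, and one supported in $\{j\leq0\}$. The $i=0$ part of the former generates $\widehat{HF}(S^3)$. So, by the definition of $\tau$, adding a boundary gives a generator supported in
\begin{equation}\label{eq:tau}
\{i<0\}\cup\{i=0,\ j\leq\tau(A)\}.
\end{equation}
Finally, the invariant $V_0(A)$ is zero exactly when $\cF_{0,0}$ contains a generator. For odd $n>0$, the formula of Ni and Wu \cite[Proposition 1.6]{NW} reads
\begin{equation}\label{eq:NW}
d(S^3_n(A))=\frac{n-1}{4}-2V_0(A).
\end{equation}

\begin{lem}\label{lem:large}
Let $C$ be any knot and $n>0$ an odd integer. If $k$ is sufficiently large and $T=kD$, then
$$
d\big(S^3_{-n}(C\#T\#T^r)\big)=-\frac{n-1}{4}.
$$
\end{lem}

\begin{proof}
Let $E=-(T\#T^r)$. By \eqref{eq:NW} and orientation reversal, it suffices to show that $V_0((-C)\#E)=0$.

The knot $E$ is a sum of $2k$ knots of genus one with $\tau=-1$. By \eqref{eq:tau} and the genus bound, each of these has a generator that is the sum of an element of $\cF_{0,-1}$ and an element of $\cF_{-1,0}$. Let $z$ be the tensor product of these generators, and expand it. Every term has at least $k$ factors of one of the two kinds, so
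$$
z=z'+z'',\qquad z'\in\cF_{0,-k},\quad z''\in\cF_{-k,0}.
$$
Since $z$ is a cycle, $\partial z'=\partial z''$ lies in $\cF_{0,-k}\cap\cF_{-k,0}=\cF_{-k,-k}$.

In $CFK^\infty(-C)$ choose generators $x$ and $y$ supported in $\{i\leq0\}$ and $\{j\leq0\}$ respectively, and choose $w$ with $\partial w=x+y$. These do not depend on $k$, so for large $k$ we have $x\in\cF_{0,k}$, $y\in\cF_{k,0}$ and $w\in\cF_{k,k}$. Now
$$
y\otimes z+\partial(w\otimes z')=x\otimes z'+y\otimes z''+w\otimes\partial z' .
$$
The left side is a generator for $(-C)\#E$, and each term on the right lies in $\cF_{0,0}$.
\end{proof}

\end{document}
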